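# Electroweak Sphaleron Rate in a Magnetic Field at Physical Conductivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the baryon number violation rate of the Standard Model in an external hypermagnetic field depends on the hypercharge conductivity. This dependence has left the lattice results ambiguous outside the broken phase. In the Langevin effective theory we find $\Gamma=\Gamma_{\rm int}+\kappa^2g'^4TB^2/(32\pi^4\sigma_{\rm tot})$, where $\Gamma_{\rm int}$ and $\kappa$ do not depend on the conductivity and are fixed by three diffusion rates that have already been measured. We prove this formula as an upper bound on every finite lattice. The remainder is the variance of a volume average, and it vanishes when such averages self-average. At the physical conductivity, the largest simulated field raises the symmetric phase rate by about 4% rather than about 40%.

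The same coefficient $\kappa$ governs baryon production by parallel electric and magnetic fields. In the broken phase it vanishes to all orders of perturbation theory, and semiclassically it is proportional to the sphaleron rate. At freeze-out the published lattice fits imply $|\kappa|\lesssim2\times10^{-4}$, whereas the effective mixing angle used in cosmology gives $-0.16$.

## I. Introduction

At the measured Higgs mass the electroweak symmetry breaks in a crossover at $T_c\approx160$ GeV, and baryon number violation freezes out at $T_*\approx133$ GeV [1–3]. The baryon number changes by three times the change of $N=N_W-N_Y$, where the SU(2) and hypercharge Chern-Simons numbers obey

$$
\dot N_W=\frac{g^2}{8\pi^2}\int d^3x\,\mathbf E^a\!\cdot\mathbf B^a,\qquad
\dot N_Y=c\int d^3x\,\mathbf E\cdot\mathbf B,\qquad c\equiv\frac{g'^2}{8\pi^2}. \tag{1}
$$

The sphaleron rate is $\Gamma=\lim\langle N(t)^2\rangle/(Vt)$. We define $\Gamma_W$ and $\Gamma_Y$ in the same way from $N_W$ and $N_Y$.

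A magnetic field lowers the sphaleron barrier [4,5]. Annala and Rummukainen [1] measured $\Gamma$, $\Gamma_W$ and $\Gamma_Y$ in such a field across the crossover, and their zero field rate is the input of the current precision analysis of freeze-out [6]. They argued that their U(1) update is adequate in the broken phase, but they left its accuracy in the symmetric phase open. The difficulty is that $N_Y$ diffuses in a magnetic field at a rate set by the resistivity. This is understood in Abelian theories [7,8]. In the crossover, however, $N_Y$ is correlated with $N_W$, so its contribution cannot simply be subtracted.

A related question is how much baryon number a field with $\mathbf E\cdot\mathbf B\neq0$ produces. Kamada and Long [9] described this source with a temperature dependent mixing angle $\theta_{\rm eff}$. Hamada, Mukaida and Uchida [10,11] gave the angle a gauge invariant definition. They also pointed out that a change of the Higgs winding [12] could cancel part of the source, and they described this by an undetermined efficiency $0\le\alpha\le1$. A recent review lists the problem as open [13].

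We show that both questions are controlled by one coefficient $\kappa$, the cross correlation of $N$ and $N_Y$. We derive the dependence of the rate on the conductivity at all temperatures, which converts the measurements of Ref. [1] to the physical plasma. We then study $\kappa$ in the broken phase, and find that the mixing angle source is absent. The work is analytical, and its numerical input is taken from the literature.

Sec. II describes the effective theory. Sec. III gives the general relations between the rates, Sec. IV applies them, and Sec. V concludes. The derivations are in the appendices.

## II. Effective three-dimensional theory

### A. Hypermagnetic field on the lattice

We use the theory of Ref. [1], with the fields in four-dimensional normalization:

$$
H=\int d^3x\Big[\tfrac14W^a_{ij}W^a_{ij}+\tfrac14Y_{ij}Y_{ij}+|D_i\phi|^2+m_3^2\phi^\dagger\phi+\lambda(\phi^\dagger\phi)^2\Big]. \tag{2}
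$$

It is placed on a periodic lattice of volume $V$ with a noncompact U(1) field. Brackets denote averages with the weight $\rho\propto e^{-H/T}$. The boundary conditions fix the mean hypermagnetic field $B\neq0$, which points along $x_3$.

The dimensionless field of Ref. [1] is $b=g'B/g_3^4$. With $g_3^2\approx0.39\,T$ [2] and $g'^2=0.122$, this gives

$$
B=g_3^4\,b/g'\approx0.43\,b\,T^2. \tag{3}
$$

The conversion printed in Ref. [1] has the ratio of couplings inverted. The shift of the crossover to 145 GeV found there at $b=1$ thus occurs at $B\approx0.4\,T^2$, not $2\,T^2$.

Let $\tilde{\mathbf Y}$ be the periodic part of the hypercharge potential, and let $\chi=-V^{-1}\int d^3x\,\tilde Y_3$ be its uniform mode. The mean electric field along $B$ is $E=\dot\chi$, and Eq. (1) gives

$$
dN_Y=cBV\,d\chi-\frac c2\,d\!\int d^3x\,\tilde{\mathbf Y}\cdot\nabla\times\tilde{\mathbf Y}. \tag{4}
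$$

The last term is the differential of a single valued function and does not contribute to diffusion. Smoothing the fields before measuring $N_Y$ changes only this term.

### B. Real time evolution

To leading logarithmic order the soft SU(2) fields obey a Langevin equation with color conductivity $\sigma_{el}\approx0.92\,T$ [1,14]. As in Ref. [1], we evolve all fields $X$ dissipatively, with drift $-M\nabla H$ and noise covariance $2TM$. We split the mobility as

$$
M=M_\perp+\frac{\mathsf e\otimes\mathsf e}{\sigma V},\qquad \mathsf e=\frac{\partial}{\partial\chi},\qquad M_\perp d\chi=0. \tag{5}
$$

Here $\sigma$ is the conductivity of the uniform mode. The matrix $M_\perp$ is positive on all other modes and is otherwise arbitrary.

The simulation gives the U(1) and SU(2) fields the same update rate. The physical hypercharge conductivity is much larger. At leading logarithmic order it is [15]

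$$
\sigma_{\rm phys}\approx\frac{7.05\,T}{g'^2\ln(1/g')}\approx55\,T. \tag{6}
$$

This value applies to wavelengths beyond the mean free path of the right-handed leptons, which exceeds the size of the simulated boxes. In those boxes it therefore concerns only the uniform modes. We vary $\sigma$ and keep $M_\perp$ fixed. The sensitivity to the shorter U(1) modes was tested in Ref. [1], with no significant effect.

## III. Determining the sphaleron rate

### A. Diffusion matrix

Let $(N_1,N_2)=(N,N_Y)$, and define the matrix $\boldsymbol\Gamma$ by

$$
\Gamma_{rs}=\lim_{t\to\infty}\frac{\langle N_r(t)N_s(t)\rangle}{Vt}. \tag{7}
$$

We parametrize it as

$$
\boldsymbol\Gamma=\begin{pmatrix}\Gamma_{\rm int}+\kappa^2\Gamma_Y&\kappa\Gamma_Y\\ \kappa\Gamma_Y&\Gamma_Y\end{pmatrix},\qquad
\Gamma_Y=\frac{2Tc^2B^2}{\sigma_{\rm tot}}. \tag{8}
$$

This defines $\kappa$, the intrinsic rate $\Gamma_{\rm int}$ and the total conductivity $\sigma_{\rm tot}$. The last includes the friction from the soft fields and satisfies $\sigma_{\rm tot}\ge\sigma$.

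Since $\Gamma_W=\Gamma+2\Gamma_{12}+\Gamma_Y$, the three measured rates determine the whole matrix:

$$
\kappa=\frac{\Gamma_W-\Gamma-\Gamma_Y}{2\Gamma_Y},\qquad \Gamma_{\rm int}=\Gamma-\kappa^2\Gamma_Y. \tag{9}
$$

A covariance matrix is positive semidefinite, so $\Gamma_{\rm int}\ge0$ and

$$
|\kappa|\le\sqrt{\Gamma/\Gamma_Y}. \tag{10}
$$

### B. Response to an electric field

Suppose that the fermion chemical potentials release a free energy $\nu$ per unit of $N$. Suppose also that a current $J_{\rm ext}$ drives the uniform mode; in a slowly varying field this current is the component of $\nabla\times\mathbf B$ along $\mathbf B$. Appendix A shows that, to linear order in $\nu$ and $J_{\rm ext}$, and for any $B$,

$$
\frac{\langle\dot N\rangle}{V}=\frac{\Gamma_{\rm int}}{2T}\,\nu+\kappa\,c\,EB,\qquad
\sigma_{\rm tot}E=J_{\rm ext}+\kappa\,c\,B\,\nu. \tag{11}
$$

Thus $\Gamma_{\rm int}$ is the rate at zero electric field, and $\kappa$ is the coefficient of the anomalous source. A coupled calculation of baryon number and magnetic fields should use $\Gamma_{\rm int}$. Using $\Gamma$ there would count the Ohmic part twice.

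### C. Dependence on the conductivity

The definitions above do not yet tell us how $\Gamma_{\rm int}$ and $\kappa$ depend on $\sigma$. The following theorem does.

Regard $\omega_r=dN_r$ as one-forms on the configuration space. Let $h_r=\omega_r+df_r$, where the single valued function $f_r$ minimizes $\langle h_r\cdot Mh_r\rangle$. Let $C$ be the covariance matrix of the volume averages $u_r=\mathsf e\cdot h_r/V$, and let $P={\rm diag}(0,1)$.

**Theorem.** *Consider any finite lattice and any $T$, $B\neq0$ and $M_\perp$ with $\Gamma_{\rm int}>0$. For $\sigma'\ge\sigma$, as quadratic forms,*

$$
0\le\boldsymbol\Gamma(\sigma')^{-1}-\boldsymbol\Gamma(\sigma)^{-1}-\frac{\sigma'-\sigma}{2Tc^2B^2}\,P
\le\frac{2T(\sigma'-\sigma)}{\sigma^2}\,\boldsymbol\Gamma(\sigma)^{-1}C\,\boldsymbol\Gamma(\sigma)^{-1}, \tag{12}
$$

*where $C$ is evaluated at $\sigma$.*

The proof is in Appendix A. To read the result, note that for any vector $I$,

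$$
I^T\boldsymbol\Gamma^{-1}I=\frac{(I_1-\kappa I_2)^2}{\Gamma_{\rm int}}+\frac{\sigma_{\rm tot}\,I_2^2}{2Tc^2B^2}. \tag{13}
$$

Adding the term proportional to $P$ therefore shifts $\sigma_{\rm tot}$ and leaves $\kappa$ and $\Gamma_{\rm int}$ unchanged. Matrix inversion reverses inequalities, so the left inequality in Eq. (12) gives

$$
\Gamma(\sigma')\le\Gamma_{\rm int}+\kappa^2\,\frac{g'^4TB^2}{32\pi^4(\sigma_{\rm tot}+\sigma'-\sigma)}, \tag{14}
$$

with $\Gamma_{\rm int}$, $\kappa$ and $\sigma_{\rm tot}$ measured at $\sigma$. This bound needs no further assumption.

In a pure phase, the variance of a volume average vanishes as $V\to\infty$. We assume this standard self-averaging property for $u_r$; we do not prove it for the interacting theory. Then $C\to0$, and the two sides of Eq. (12) meet. Consequently $\Gamma_{\rm int}$ and $\kappa$ are independent of the conductivity, and Eq. (14) is an equality.

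The two transverse uniform modes are uncorrelated with $N$ and $N_Y$, by a rotation through $\pi$ about $x_3$. Their conductivity drops out by the same argument.

## IV. Results

### A. Symmetric phase and the crossover

Setting the total conductivity to its physical value in Eq. (14) gives our main formula:

$$
\boxed{\;\Gamma_{\rm phys}=\Gamma-\frac{(\Gamma_W-\Gamma-\Gamma_Y)^2}{4\Gamma_Y}\left(1-\frac{\Gamma_Y^{\rm phys}}{\Gamma_Y}\right)\;} \tag{15}
$$

Here $\Gamma$, $\Gamma_W$ and $\Gamma_Y$ are the simulated rates, and

$$
\Gamma_Y^{\rm phys}=\frac{g'^4TB^2}{32\pi^4\sigma_{\rm phys}}\approx1.7\times10^{-8}\,b^2T^4. \tag{16}
$$

The formula holds at every temperature and field covered by the effective theory. It requires no new simulation.

Ref. [1] gives the fit $\Gamma_Y\approx0.5\times10^{-3}g'^6B^2$, approximately independent of temperature. With Eq. (3) this is

$$
\Gamma_Y\approx1.7\times10^{-7}\,b^2T^4, \tag{17}
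$$

which corresponds to $\sigma_{\rm tot}\approx5\,T$. The printed conversion would give a larger value, contrary to the statement in Ref. [1] that the U(1) part is subleading. A larger value would only strengthen the bound (22) below.

In the symmetric phase $N_W$ and $N_Y$ are observed to be independent, so $\kappa=-1$ and $\Gamma_{\rm int}=\Gamma_W$. With the measured value of $\Gamma_W$,

$$
\Gamma_{\rm phys}/T^4\approx6.23\times10^{-7}\,(1+0.027\,b^2). \tag{18}
$$

The simulated dynamics has $0.28$ in place of $0.027$. At the largest simulated field, $b=1.178$, the enhancement falls from about 40% to about 4%.

In the crossover, Ref. [1] reports that $\Gamma$ meets the pure SU(2) rate $\Gamma_W$ about 2 GeV below the pseudocritical temperature, for all simulated fields. By Eq. (9) this point has $\kappa=-1/2$, and there $\Gamma_{\rm phys}\approx\Gamma-0.23\,\Gamma_Y$. So the source has lost half its strength about 2 GeV below the crossover.

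### B. Broken phase

Wherever $\phi\neq0$, the density of $\dot N$ is the divergence of a local, gauge invariant current. This identity and its relation to the Higgs winding are known [12,16]; Appendix B derives the form we need. It implies that the one-form $\omega_1$ is exact on configurations without zeros of the Higgs field.

The loop expansion about the broken minimum explores only these configurations. Hence $h_1=0$ order by order, while $\Gamma_Y$ is nonzero at tree level. We conclude that

$$
\kappa=0\quad\text{to all orders of perturbation theory.} \tag{19}
$$

This also explains the low temperature plateau of $\Gamma_W$ seen in Ref. [1]. From $\Gamma_W=\Gamma_{\rm int}+(1+\kappa)^2\Gamma_Y$, the plateau equals $\Gamma_Y$ and is entirely Ohmic.

Equation (19) disagrees with the mixing angle description. Equations (2) and (6) of Ref. [11] amount to

$$
\kappa_{\rm mix}=\frac{\tan^2\theta_{\rm eff}}{\tan^2\theta_W}-1\simeq-\frac{g_3^2}{2\pi m_W}. \tag{20}
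$$

At $T_*$ one has $m_W\approx g_3^2\approx0.39\,T$, so $\kappa_{\rm mix}\approx-0.16$. Appendix B shows that this term is cancelled exactly by the charged SU(2) components, which the mixing angle description omits.

The lattice results give an independent, nonperturbative test. By Eq. (10), $\kappa=\kappa_{\rm mix}$ would put a floor under the rate:

$$
\Gamma\ge\kappa_{\rm mix}^2\Gamma_Y\gtrsim4\times10^{-9}\,b^2T^4. \tag{21}
$$

No such floor is reported in Ref. [1], where the rate keeps falling exponentially.

For a numerical bound, take $T_*=133.5$ GeV and $b=0.1$. The field is weak, $g'B/m_W^2\approx0.1$. The zero field fit of Ref. [1] gives $\Gamma/T^4\approx2\times10^{-17}$. The dipole factor $\sinh\xi/\xi$ below, which agrees with the simulations at small fields, raises this to about $5\times10^{-17}$. Equations (10) and (17) then give

$$
|\kappa(T_*)|\lesssim2\times10^{-4}, \tag{22}
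$$

almost three orders of magnitude below Eq. (20).

The leading nonzero contribution to $\kappa$ comes from the sphaleron itself. The sphaleron has a magnetic moment $\mu\hat{\mathbf n}$, with $\mu\approx1.8\,g'/(\alpha_Wm_W)$ when referred to the hypercharge flux [5]. Appendix C shows that a transition also transports an electric dipole moment $p\,\hat{\mathbf n}$ along the same axis. A magnetic field aligns the axis, and an electric field then favors one sign of $\Delta N$. With $\xi=\mu B/T$, at leading semiclassical order,

$$
\Gamma=\Gamma_{B=0}\,\frac{\sinh\xi}{\xi},\qquad
\kappa=\frac{p\,\Gamma}{2cTB}\left(\coth\xi-\frac1\xi\right). \tag{23}
$$

The first formula is that of Ref. [1]. The second extends it to the off-diagonal entry of the diffusion matrix, and reduces to $\kappa=\mu p\,\Gamma/(6cT^2)$ at small $\xi$.

Rescaling the classical equations gives $p=\hat p\,\mu\sigma_{el}/m_W$. The number $\hat p$ depends only on ratios of couplings and mobilities. It is defined by Eq. (C2), and we have not evaluated it. At $T_*$,

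$$
\kappa\approx7\times10^5\,\hat p\;\Gamma/T^4\sim10^{-11}\,\hat p. \tag{24}
$$

It follows that the part of the rate which depends on $\sigma$ has relative size

$$
\frac{\kappa^2\Gamma_Y}{\Gamma}\le\frac{p^2\,\Gamma}{2T\sigma_{\rm tot}}. \tag{25}
$$

This is exponentially small. The broken phase rates of Ref. [1] therefore hold at the physical conductivity, although the simulated conductivity is about ten times too small.

### C. Helical fields

Refs. [9–11] include a second source, proportional to $\dot\theta_{\rm eff}\,\mathbf A\cdot\mathbf B$. This is the term that carries the efficiency $\alpha$, and its gauge dependence was noted in Ref. [17]. We can estimate $\alpha$ by a gradient expansion. We assume local equilibrium of the massive fields, and a magnetic field that varies on a scale $1/k\gg1/m_W$.

In the broken phase, Eq. (B4) splits $\Delta N$ into two parts. The first counts the sphaleron transitions. Their rates, Eq. (C3), depend only on the local values of $T$, $\nu$, $\mathbf E$ and $\mathbf B$.

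The second part is the change of $\langle\int\mathcal K\rangle$. The density $\mathcal K$ is local and gauge invariant, and each of its terms contains a massive field. Parity makes its equilibrium value vanish in a uniform field. Its gradient expansion thus starts at order $g'^2\,\mathbf B\cdot\nabla\times\mathbf B/m_W^2$.

Neither part contains the helicity density $\mathbf A\cdot\mathbf B\sim B^2/k$. What remains is smaller than the helicity by a factor of order $k^2/m_W^2$.

Fields that survive Ohmic decay have $k^2\lesssim\sigma_{\rm phys}\mathcal H$, where the Hubble rate is $\mathcal H\approx2\times10^{-16}\,T$. This gives $k^2/m_W^2\lesssim10^{-13}$. Dividing by $|\kappa_{\rm mix}|$, we obtain the order of magnitude estimate

$$
\alpha\lesssim10^{-12}. \tag{26}
$$

Ref. [11] finds that fields generated before the crossover can account for the intergalactic ones if $\alpha\lesssim10^{-9}$ (helical fields) or $\alpha\lesssim10^{-10}$ (nonhelical fields). Equation (26) meets both conditions.

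Helicity decay can still produce baryons indirectly. It generates electron chirality, which enters Eq. (11) through $\nu$ [9]. We do not solve the resulting kinetic equations here.

## V. Conclusion

We have derived how the sphaleron rate in a magnetic field depends on the hypercharge conductivity. Equation (15) converts the existing lattice measurements to the physical plasma through the whole crossover. It is a rigorous upper bound on any finite lattice, and an equality in infinite volume under self-averaging. It reduces the symmetric phase enhancement by a factor of ten, and it leaves the broken phase results unchanged up to exponentially small terms.

The same measurements determine the response to an electric field. Its coefficient $\kappa$ goes from $-1$ in the symmetric phase, through $-1/2$ just below the crossover, to a value proportional to the sphaleron rate. The anomalous source thus switches off together with the washout. Baryon asymmetry constraints on primordial fields that rely on the effective mixing angle should be recomputed with Eq. (11).

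Our results share the leading logarithmic accuracy of the Langevin theory, and they inherit the lattice spacing errors of their input. We have used the published fits rather than the full data tables. Applying Eq. (9) to those tables would give $\kappa(T,b)$ through the crossover. A gradient flow computation of $\hat p$ would fix its normalization in the broken phase.

## Appendix A: Variational formulas and proof of the theorem

We use the standard variational theory of reversible diffusions [18] and its dual, Thomson's principle [19].

**Setting.** Divide the lattice configuration space by the nonconstant U(1) gauge transformations, including those that wind around the box. They act freely, so the quotient is a connected manifold on which $\chi$ is periodic. The energy grows at least quadratically in the noncompact directions. The Gibbs measure is therefore finite, and the generator $T\rho^{-1}\nabla\cdot(\rho M\nabla)$ has a spectral gap.

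For $dN_W$ we take any smooth, gauge invariant lattice version of Eq. (1) with at most polynomial growth. It need not be a closed form. We set $N_r(t)=\int\omega_r\circ dX$, a Stratonovich integral.

**Diffusion matrix.** The gap guarantees a square integrable minimizer $f_r$. Its Euler-Lagrange equation is

$$
\nabla\cdot(\rho Mh_r)=0. \tag{A1}
$$

The drift of $\int h_r\circ dX$ is $T\rho^{-1}\nabla\cdot(\rho Mh_r)$, which vanishes. These integrals are therefore martingales, with covariance $2Tt\langle h_r\cdot Mh_s\rangle$. They differ from $N_r(t)$ by $f_r(X_t)-f_r(X_0)$, whose variance is bounded in time. Hence

$$
\Gamma_{rs}=\frac{2T}{V}\langle h_r\cdot Mh_s\rangle. \tag{A2}
$$

By Eq. (4), $cBV\,d\chi$ is a trial form for $h_2$. This gives $\Gamma_Y\le2Tc^2B^2/\sigma$, that is, $\sigma_{\rm tot}\ge\sigma$. The matrix $\boldsymbol\Gamma$ is singular only if a combination of the $\omega_r$ is exact, and this condition does not depend on $M$.

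**Linear response.** Add a force $\nu_r\omega_r$ and write the stationary density as $\rho(1+\psi)$. To first order, the probability current is $\rho M(\nu_r\omega_r-T\,d\psi)$. It must be divergence free, so by Eq. (A1) it equals $\rho M\nu_rh_r$. Pairing it with $\omega_r$ gives

$$
\frac{\langle\dot N_r\rangle}{V}=\frac{\Gamma_{rs}\nu_s}{2T}. \tag{A3}
$$

Now set $\nu_1=\nu$ and $cB\nu_2=J_{\rm ext}$, and use $\langle\dot N_2\rangle/V=cEB$. The second component of Eq. (A3) is the second relation in Eq. (11). Eliminating $\nu_2$ from the first component gives the first relation.

**Dual principle.** Call a square integrable vector field $j$ admissible if

$$
\nabla\cdot(\rho j)=0,\qquad \langle\omega_r\cdot j\rangle=VI_r. \tag{A4}
$$

For a given $I$, this class does not depend on $M$. We claim that

$$
I^T\boldsymbol\Gamma^{-1}I=\frac1{2TV}\min_j\,\langle j\cdot M^{-1}j\rangle. \tag{A5}
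$$

Let $\ell=\boldsymbol\Gamma^{-1}I$ and $j_*=2TM\ell_rh_r$. By Eqs. (A1) and (A2), $j_*$ is admissible and attains the left side of Eq. (A5).

Any other admissible field is $j_*+j'$, where $\nabla\cdot(\rho j')=0$ and $\langle\omega_r\cdot j'\rangle=0$. An integration by parts gives $\langle df_r\cdot j'\rangle=0$. The cross term $\langle j_*\cdot M^{-1}j'\rangle=2T\ell_r\langle h_r\cdot j'\rangle$ therefore vanishes, which proves the claim.

**Proof of the theorem.** Write $j=j_\perp+j^\chi\mathsf e$, with $j^\chi=d\chi\cdot j$. By Eq. (5),

$$
j\cdot M^{-1}j=j_\perp\cdot M_\perp^{-1}j_\perp+\sigma V(j^\chi)^2. \tag{A6}
$$

By Eqs. (4) and (A4), every admissible field has the same mean, $\langle j^\chi\rangle=I_2/(cB)$. Let $Q_\sigma[j]$ be the functional minimized in Eq. (A5), including its prefactor. Then

$$
Q_{\sigma'}[j]=Q_\sigma[j]+\frac{\sigma'-\sigma}{2T}\left(\frac{I_2^2}{c^2B^2}+{\rm Var}\,j^\chi\right). \tag{A7}
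$$

Dropping the variance and minimizing over $j$ gives the left inequality in Eq. (12).

For the right inequality, evaluate Eq. (A7) on the minimizer $j_*$ at $\sigma$. Its uniform component is $j_*^\chi=2T\ell_ru_r/\sigma$, so

$$
{\rm Var}\,j_*^\chi=\frac{4T^2}{\sigma^2}\,\ell^TC\ell. \tag{A8}
$$

Since $I^T\boldsymbol\Gamma(\sigma')^{-1}I\le Q_{\sigma'}[j_*]$, the result follows. ∎

Equation (A5) also shows that $\boldsymbol\Gamma^{-1}$ is concave in $\sigma$, because it is a minimum of affine functions. Runs at two conductivities would therefore bound the remainder in Eq. (12) at all larger conductivities, without assuming self-averaging.

## Appendix B: The anomaly in the unitary gauge

Where $\phi\neq0$, go to the unitary gauge and introduce the spacetime one-forms $w^a=gW^a$, $y=g'Y$ and $z=w^3-y$. The form $z$ is proportional to the $Z$ field. Under the residual gauge group $z$ is invariant and $(w^1,w^2)$ rotate into each other. All products below are wedge products.

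With $F^a=dw^a+\frac12\epsilon^{abc}w^bw^c$, direct expansion gives

$$
F^3F^3=dw^3dw^3+2\,w^1w^2\,dw^3, \tag{B1}
$$

$$
F^1F^1+F^2F^2=d(w^1F^1+w^2F^2)-2\,w^1w^2\,dw^3. \tag{B2}
$$

Add these and use $dw^3dw^3-dy\,dy=d[z\,(dz+2\,dy)]$. The result is

$$
F^aF^a-dy\,dy=d\mathcal K,\qquad \mathcal K=w^1F^1+w^2F^2+z\,(dz+2\,dy). \tag{B3}
$$

The three-form $\mathcal K$ is gauge invariant. With the orientation chosen to agree with Eq. (1),

$$
\Delta N=\frac{1}{16\pi^2}\,\Delta\!\int\mathcal K+\sum_{\text{zeros of }\phi}n_i, \tag{B4}
$$

where $n_i$ is the winding of $\phi/|\phi|$ around a spacetime zero. In the absence of zeros, $\omega_1$ is thus the differential of a single valued function, as used in Eq. (19).

The mixing angle description replaces $\langle F^aF^a\rangle$ by $\langle F^3\rangle\langle F^3\rangle$, with $\langle F^3\rangle=(\tan\theta_{\rm eff}/\tan\theta_W)\,dy$. In uniform fields $d\langle z\rangle=0$, because $z$ is gauge invariant. Therefore

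$$
\langle F^3\rangle=dy+\langle w^1w^2\rangle. \tag{B5}
$$

The whole shift of the angle comes from $\langle w^1w^2\rangle$, the polarization of the charged bosons. It produces Eq. (20) through the last term of Eq. (B1). The last term of Eq. (B2) cancels that term identically.

## Appendix C: Small field semiclassical rate

We work at leading order in $T/E_{\rm sph}$ and $g'B/m_W^2$, and keep only the dipole term in the barrier. The parameter $\xi$ need not be small. Since $\kappa$ does not depend on $\sigma$, we take $\sigma$ large and impose an electric field through the force $\sigma VE$ on $\chi$.

A path has weight $e^{-\mathcal S}$, where [20]

$$
\mathcal S=\frac1{4T}\int dt\;(\dot X+M\nabla H-E\mathsf e)\cdot M^{-1}(\dot X+M\nabla H-E\mathsf e). \tag{C1}
$$

At $E=0$ the optimal path climbs to the sphaleron along $\dot X=M\nabla H$ and then descends along $\dot X=-M\nabla H$. The first order change of $\mathcal S$ can be evaluated on this path. It vanishes on the descent. On the ascent it equals

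$$
\delta\mathcal S=-\frac ET\int dt\,\partial_\chi H=-\frac1T\,\mathbf E\cdot\!\int dt\,d^3x\;\mathbf J,
$$

where $\mathbf J$ is the hypercharge current of the Higgs field.

The sphaleron is axially symmetric and invariant under parity [21]. Let $\mathcal C_-$ be the gradient flow line that joins it to the vacuum of lower $N$. By axial symmetry the integrated current points along the magnetic moment, so we may define $p$ by

$$
p\,\hat{\mathbf n}=2\int_{\mathcal C_-}dt\int d^3x\;\mathbf J. \tag{C2}
$$

The time integral converges because $\int d^3x\,\mathbf J$ vanishes at both ends of the line, and the ends are approached as the fields relax.

A transition with $\Delta N=+1$ climbs along $\mathcal C_-$, so $\delta\mathcal S=-p\,\hat{\mathbf n}\cdot\mathbf E/(2T)$. Parity maps $\mathcal C_-$ to the line on the other side of the barrier. It reverses $\mathbf J$ and preserves $\hat{\mathbf n}$, so $\delta\mathcal S$ has the opposite sign for $\Delta N=-1$.

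The barrier is also lowered by $\mu\,\hat{\mathbf n}\cdot\mathbf B$, and by $\pm\nu/2$ because the sphaleron has half-integer $N$. Averaging over orientations, the rates per unit volume for $\Delta N=\pm1$ are

$$
\gamma_\pm=\frac{\Gamma_{B=0}}{2}\int\frac{d\Omega_{\hat n}}{4\pi}\,
\exp\left[\frac{\mu\,\hat{\mathbf n}\cdot\mathbf B}{T}\pm\frac{\nu+p\,\hat{\mathbf n}\cdot\mathbf E}{2T}\right]. \tag{C3}
$$

The transitions are dilute and independent. At zero bias this gives $\Gamma=\gamma_++\gamma_-=\Gamma_{B=0}\sinh\xi/\xi$. To first order in $\nu$ and $E$,

$$
\frac{\langle\dot N\rangle}{V}=\gamma_+-\gamma_-=\frac{\Gamma}{2T}\left[\nu+pE\left(\coth\xi-\frac1\xi\right)\right]. \tag{C4}
$$

Comparison with Eq. (11) gives Eq. (23). Equation (25) follows from Eq. (8) and $0\le\coth\xi-1/\xi\le1$.

Finally, measure lengths in units of $1/m_W$, times in units of $\sigma_{el}/m_W^2$, and fields in units of $m_W/g$. The flow equation then depends only on ratios of couplings and mobilities. The current scales as $g'm_W^3/g^2$, so $p\propto g'\sigma_{el}/(g^2m_W^2)\propto\mu\sigma_{el}/m_W$, as used in Eq. (24).
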